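\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\begin{document}
\title[Free Mutual Information by Monotone Convergence]{Free Mutual Information of Two Projections \\ by Monotone Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Izumi and Ueda's theorem that $i^*(\mathbb{C}P+\mathbb{C}(I-P)\,;\mathbb{C}Q+\mathbb{C}(I-Q)) = -\chi_\mathrm{orb}(P,Q)$ for \emph{all} projections $P,Q$ of trace $1/2$. A power series version of the identity follows from the moment equations, and both of its sides increase to the required limits. No regularity property of the liberation process is used.
\end{abstract}

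\maketitle

\section{Introduction}

Voiculescu's free mutual information $i^*$ \cite{V} is defined through the liberation process, while the orbital free entropy $\chi_\mathrm{orb}$ of Hiai, Miyamoto and Ueda \cite{HMU} is defined through matricial microstates. Hiai and Ueda \cite{HU} predicted that $i^*=-\chi_\mathrm{orb}$ for two projections, and pointed to the regularity of the liberation process as the obstacle to a proof. For projections of trace $1/2$, Collins and Kemp \cite{CK} obtained this regularity from a subordination theory for a complex PDE. Izumi and Ueda \cite[Theorem 4.3]{IU} proved the identity for every such pair by transforming the spectral flow into that of a free unitary Brownian motion. They then applied two results of Voiculescu on the latter: the boundedness of its density \cite[Corollary 1.7]{V} and an integral formula for its logarithmic energy \cite[Corollary 10.9]{V}. Hamdi \cite{H1},\cite{H2} later treated arbitrary traces by studying the boundary behavior of a Loewner flow. See \cite[\S1]{U} for a recent account of the problem.

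The purpose of this note is to prove the theorem of Izumi and Ueda, infinite values included, with no regularity theory at all. We insert a factor $r^{2n}$, $r<1$, into the Fourier series of the orbital free entropy, and differentiate term by term along the liberation process (\S2). The point is that the resulting dissipation \emph{increases to the liberation Fisher information as $r\nearrow1$, for every pair of projections of trace $1/2$}. This comes from two applications of the Cauchy--Schwarz inequality (\S3), and the monotone convergence theorem then finishes the proof (\S4). Subordination, boundary values, the Hilbert transform, the generic position of the liberated pair and the two results of Voiculescu just mentioned are not needed. From free probability we take only the definitions, the free It\^o product rule, and Hiai and Petz's formula for $\chi_\mathrm{orb}(P,Q)$ \cite{HP}; the earlier proofs start from these too.

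Several ingredients have precedents. The passage from projections to a product of symmetries is that of Demni, Hamdi and Hmidi \cite{DHH} and Hamdi \cite{H1}. The moment equation \eqref{E-ode} is a special case of \cite[Proposition 2.1]{H1} and is equivalent to the PDE behind \cite[Proposition 3.3]{IU}; we derive it again in a few lines. Differentiating a Poisson-regularized energy is Voiculescu's device \cite[Proposition 10.8]{V}, also used in \cite[Lemma 4.4]{IU}. The Cauchy--Schwarz estimate in \S3 is the usual proof that convolution decreases kinetic energy \cite[\S8.1]{AGS}. It is also related to an argument of Belinschi and Bercovici on conjugate variables and squares of Cauchy transforms, see \cite[Chapter 8]{MS}. What we add is the observation that the regularization can be removed monotonically, directly from the definition of the liberation gradient.

We work in a tracial $W^*$-probability space $(\mathcal{M},\tau)$ containing projections $P,Q$ with $\tau(P)=\tau(Q)=1/2$, and a free additive Brownian motion $S_t$ that is free from $\{P,Q\}$. Let $U_t$ be the free unitary Brownian motion \cite{B} given by $dU_t=\sqrt{-1}\,dS_t\,U_t-\frac12U_t\,dt$, $U_0=I$. Put
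$$
A:=2P-I,\qquad B:=2Q-I,\qquad W:=AB .
$$
Since $A^2=B^2=I$, a word in $A,B$ of even length equals some $W^n$, and one of odd length equals some $W^nB$, $n\in\mathbb{Z}$. Cancellations and cyclic rotations reduce a word of odd length to $A$ or $B$, and hence
\begin{equation}\label{E-odd}
\text{every word of odd length in $A,B$ has trace $0$.}
\end{equation}
Let $\nu$ be the distribution of the unitary $W$ on the unit circle $\mathbb{T}$. As $BWB=W^*$, it is invariant under complex conjugation, so the moments $m_n:=\tau(W^n)$ satisfy $m_{-n}=m_n\in[-1,1]$. For $n\geq1$ and $0<r<1$ we set
\begin{equation}\label{E-def}
c_n:=\sum_{k=0}^{n-1}m_km_{n-k},\qquad
E(r):=\sum_{n=1}^\infty\frac{r^{2n}}{n}\,m_n^2,\qquad
D(r):=2\sum_{n=1}^\infty r^{2n}m_nc_n .
\end{equation}
The same objects for the pair $(U_tPU_t^*,Q)$ are written $A_t$, $W_t$, $m_n(t)$, $c_n(t)$, $E_t(r)$ and $D_t(r)$. This pair again has traces $1/2$, so whatever is proved for $(P,Q)$ applies to it.

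\section{Free SDE and Moments of $W_t$}

We use the free It\^o calculus of Biane and Speicher \cite[\S\S3--4]{BS} for the filtration generated by $P$, $Q$ and $S_s$, $s\leq t$. Namely, stochastic integrals have trace $0$, and $d(XY)=dX\,Y+X\,dY+dX\,dY$, where the last term is computed by the rule $dS_t\,Z_t\,dS_t=\tau(Z_t)\,dt$ for adapted $Z_t$.

\begin{proposition}\label{P-ode}
For every $n\geq1$ one has
\begin{equation}\label{E-ode}
\dot m_n(t)=-n\,c_n(t),
\end{equation}
and $m_n(t)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Since $\tau(A_t)=0$, the product rule applied to $W_t=U_tAU_t^*B$ gives
$$
dW_t=\sqrt{-1}\,(dS_t\,W_t-A_t\,dS_t\,B)-W_t\,dt .
$$
Let $k\geq1$ and expand $dW_t\,W_t^{k-1}\,dW_t$. The two mixed terms contain the factors $\tau(W_t^kA_t)$ and $\tau(BW_t^{k-1})$, which vanish by \eqref{E-odd}. Thus
$$
dW_t\,W_t^{k-1}\,dW_t=-\big(\tau(W_t^k)W_t+\tau(BW_t^{k-1}A_t)A_tB\big)\,dt=-2m_k(t)W_t\,dt .
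$$
In $d(W_t^n)$ there are $n-k$ pairs of factors separated by $W_t^{k-1}$. Taking traces and then symmetrizing in $k\leftrightarrow n-k$, we get
$$
\dot m_n=-nm_n-2\sum_{k=1}^{n-1}(n-k)m_km_{n-k}=-nm_n-n\sum_{k=1}^{n-1}m_km_{n-k}=-nc_n .
$$
If $m_1,\dots,m_{n-1}$ tend to $0$, then so does $\dot m_n+nm_n$, and hence so does $m_n$. The last assertion follows by induction.
\end{proof}

\begin{corollary}\label{C-r}
For every $0<r<1$ one has $E(r)=\lim_{T\to\infty}\int_0^T D_t(r)\,dt$.
\end{corollary}

\begin{proof}
The bounds $|m_n|\leq1$ and $|c_n|\leq n$ allow us to differentiate $E_t(r)$, and to let $t\to\infty$, term by term. Proposition \ref{P-ode} gives $\frac{d}{dt}E_t(r)=-D_t(r)$ and $E_t(r)\to0$.
\end{proof}

\section{Analysis of Poisson Integral of $\nu$}

Time plays no part in this section. Write $\zeta=e^{\sqrt{-1}\theta}$, and let $\lambda$ be the Haar probability measure on $\mathbb{T}$. The Poisson kernel $K_r(\zeta)=\sum_{n\in\mathbb{Z}}r^{|n|}\zeta^n$ is positive and has integral $1$. Consider the holomorphic function
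$$
h(z):=1+2\sum_{n=1}^\infty m_nz^n,\quad |z|<1,\qquad\text{whose square is}\qquad h(z)^2=1+4\sum_{n=1}^\infty c_nz^n .
$$
Let $u_r(\zeta)$ and $v_r(\zeta)$ be the real and imaginary parts of $h(r\zeta)$. Then $u_r=K_r*\nu>0$, and the imaginary parts of the two series read
\begin{equation}\label{E-sine}
v_r=2\sum_{n=1}^\infty r^nm_n\sin n\theta,\qquad u_rv_r=2\sum_{n=1}^\infty r^nc_n\sin n\theta .
\end{equation}
Parseval's identity, followed by the mean value property of $\mathrm{Re}\,h^3=u_r^3-3u_rv_r^2$, shows that
\begin{equation}\label{E-D}
D(r)=\int u_rv_r^2\,d\lambda=\frac13\Big(\int u_r^3\,d\lambda-1\Big).
\end{equation}
The first expression is non-negative. The second is non-decreasing in $r$, because $(\mathrm{Re}\,h)^3$ is subharmonic. Therefore,
\begin{equation}\label{E-mono}
0\leq D(r)\nearrow D(1)\in[0,+\infty]\qquad\text{as $r\nearrow1$},
\end{equation}
which defines $D(1)$. If $D(1)<+\infty$, then the $u_r$ are bounded in $L^3(\lambda)$ by \eqref{E-D}. In that case $\nu$, the weak limit of $u_r\lambda$, has a density in $L^3(\lambda)$.

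Define a linear functional $\Lambda$ on trigonometric polynomials by $\Lambda(1):=0$ and $\Lambda(\zeta^{\pm n}):=\pm\sqrt{-1}\,c_n$, $n\geq1$. The second formula in \eqref{E-sine} says that
\begin{equation}\label{E-Lambda}
\int\zeta^n\,u_rv_r\,d\lambda=r^{|n|}\Lambda(\zeta^n),\qquad n\in\mathbb{Z}.
\end{equation}
We say that $\xi\in L^2(\nu)$ \emph{represents} $\Lambda$ if $\Lambda(f)=\int f\xi\,d\nu$ for all trigonometric polynomials $f$. Since these are dense in $L^2(\nu)$, there is at most one such $\xi$. Here is the key step.

\begin{proposition}\label{P-key}
The functional $\Lambda$ is represented by some $\xi\in L^2(\nu)$ if and only if $D(1)<+\infty$. In this case $D(1)=\int|\xi|^2\,d\nu$.
\end{proposition}

\begin{proof}
Suppose that $\xi$ represents $\Lambda$. By \eqref{E-Lambda} the functions $u_rv_r$ and $K_r*(\xi\nu)$ have the same Fourier coefficients, and so they coincide. The Cauchy--Schwarz inequality gives, pointwise,
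$$
(u_rv_r)^2=|K_r*(\xi\nu)|^2\leq(K_r*\nu)\,\big(K_r*(|\xi|^2\nu)\big)=u_r\,\big(K_r*(|\xi|^2\nu)\big).
$$
Dividing by $u_r$ and integrating, we obtain $D(r)\leq\int|\xi|^2\,d\nu$ for all $r<1$. Hence $D(1)\leq\int|\xi|^2\,d\nu$.

Conversely, suppose that $D(1)<+\infty$. For a trigonometric polynomial $f$, \eqref{E-Lambda} and the Cauchy--Schwarz inequality give
$$
|\Lambda(f)|^2=\lim_{r\nearrow1}\Big|\int f\,u_rv_r\,d\lambda\Big|^2
\leq\lim_{r\nearrow1}D(r)\int|f|^2u_r\,d\lambda=D(1)\int|f|^2\,d\nu .
$$
Thus $\Lambda$ extends to a bounded functional on $L^2(\nu)$, and it is represented by some $\xi$ with $\int|\xi|^2\,d\nu\leq D(1)$.
\end{proof}

\section{Liberation Fisher Information and Orbital Free Entropy}

We first recall the definitions from \cite[\S\S5, 9, 10]{V}. Put $\mathcal{A}:=\mathbb{C}P+\mathbb{C}(I-P)$ and $\mathcal{B}:=\mathbb{C}Q+\mathbb{C}(I-Q)$. These algebras are algebraically free when the reduced words $W^n$, $W^nB$, $n\in\mathbb{Z}$, are linearly independent. There is then a unique derivation $\delta$ from the algebra $\mathcal{A}\vee\mathcal{B}$ that they generate into its tensor square with $\delta(A)=A\otimes I-I\otimes A$ and $\delta(B)=0$. The liberation gradient is the element $j\in L^1(W^*(P,Q))$, if there is one, such that
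$$
\tau(jx)=(\tau\otimes\tau)(\delta(x)),\qquad x\in\mathcal{A}\vee\mathcal{B}.
$$
The liberation Fisher information $\varphi^*(P:Q)$ is $\Vert j\Vert_2^2$ if $j$ exists and lies in $L^2$, and is $+\infty$ in all other cases. Finally,
\begin{equation}\label{E-istar}
i^*(\mathcal{A}\,;\mathcal{B})=i^*(\mathcal{A}:\mathcal{B})=\frac12\int_0^\infty\varphi^*(U_tPU_t^*:Q)\,dt .
\end{equation}
The second equality is the definition of $i^*(\mathcal{A}:\mathcal{B})$, and the first is the agreement of Voiculescu's two versions of $i^*$ \cite[Remarks 10.2 (c)]{V}.

\begin{lemma}\label{L-Fisher}
$\varphi^*(P:Q)=D(1)$ in $[0,+\infty]$.
\end{lemma}

\begin{proof}
The algebra $\mathcal{A}\vee\mathcal{B}$ consists of the elements $f(W)+g(W)B$ with trigonometric polynomials $f,g$. By \eqref{E-odd}, the map $(f,g)\mapsto f(W)+g(W)B$ extends to a unitary from $L^2(\nu)\oplus L^2(\nu)$ onto $L^2(W^*(P,Q))$. If $D(1)<+\infty$, then $\nu$ has a density. No non-zero trigonometric polynomial then vanishes $\nu$-a.e., so the reduced words are linearly independent. Thus both sides are $+\infty$ unless $\mathcal{A},\mathcal{B}$ are algebraically free, and we may assume that they are.

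For a word $w$ the Leibniz rule gives
$$
\delta(w)=\sum_{w=xAy}(xA\otimes y-x\otimes Ay).
$$
By \eqref{E-odd}, $\tau\otimes\tau$ kills every term in which one of the two factors has odd length. If $w$ has odd length, nothing survives. If $w=(AB)^n$, the surviving terms are $-W^k\otimes W^{n-k}$, $0\leq k<n$, and they contribute $-c_n$. If $w=(BA)^n$, they are $W^{k-n}\otimes W^{-k}$, $0\leq k<n$, and they contribute $c_n$. Hence
$$
(\tau\otimes\tau)\big(\delta(f(W)+g(W)B)\big)=\sqrt{-1}\,\Lambda(f).
$$
It follows that $j\in L^2(W^*(P,Q))$ is the liberation gradient if and only if $j=\sqrt{-1}\,\xi(W)$ with $\xi$ representing $\Lambda$. Now apply Proposition \ref{P-key}.
\end{proof}

Next we recall the formula of Hiai and Petz \cite[Theorem 3.2, Proposition 3.3]{HP}. It is restated in \cite[\S1.1]{HU}, and \cite[Lemma 2.4]{HMU} identifies the entropy used there with $\chi_\mathrm{orb}$. Let $\sigma$ be the distribution on $[0,1]$ of
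$$
PQP+(I-P)(I-Q)(I-P)=\tfrac14(2I+W+W^*).
$$
For $\tau(P)=\tau(Q)=1/2$ the formula states that
\begin{equation}\label{E-HP}
\chi_\mathrm{orb}(P,Q)=\frac14\iint\log|x-y|\,\sigma(dx)\,\sigma(dy)+\frac{\log2}{2}
\end{equation}
if $P,Q$ are in generic position, that is, if $\sigma$ has no atom at $0$ or $1$, and that $\chi_\mathrm{orb}(P,Q)=-\infty$ otherwise. An atom makes the double integral $-\infty$, so \eqref{E-HP} is valid in both cases.

\begin{lemma}\label{L-orb}
$E(r)\nearrow-2\chi_\mathrm{orb}(P,Q)\in[0,+\infty]$ as $r\nearrow1$.
\end{lemma}

\begin{proof}
If $x=(2+\zeta+\bar\zeta)/4$ and $y=(2+\omega+\bar\omega)/4$ with $\zeta,\omega\in\mathbb{T}$, then $4|x-y|=|1-\zeta\bar\omega|\,|1-\zeta\omega|$. As $\nu$ is invariant under conjugation, \eqref{E-HP} becomes
$$
2\chi_\mathrm{orb}(P,Q)=\iint\log|1-\zeta\bar\omega|\,\nu(d\zeta)\,\nu(d\omega).
$$
On the other hand, expanding the logarithm gives
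$$
-E(r)=\iint\log|1-r^2\zeta\bar\omega|\,\nu(d\zeta)\,\nu(d\omega).
$$
For $\eta\in\mathbb{T}$, the quantity $r^{-2}|1-r^2\eta|^2=(r^{-1}-r)^2+|1-\eta|^2$ decreases to $|1-\eta|^2$ as $r\nearrow1$. Hence $-E(r)-\log r\to2\chi_\mathrm{orb}(P,Q)$ by monotone convergence. That $E(r)$ is non-negative and non-decreasing is clear from \eqref{E-def}.
\end{proof}

\begin{theorem}\label{T-main}
Let $P,Q$ be arbitrary projections with $\tau(P)=\tau(Q)=1/2$. Then
$$
i^*(\mathbb{C}P+\mathbb{C}(I-P)\,;\mathbb{C}Q+\mathbb{C}(I-Q))=-\chi_\mathrm{orb}(P,Q)\qquad\text{in $[0,+\infty]$}.
$$
\end{theorem}

\begin{proof}
By \eqref{E-mono} and Lemma \ref{L-Fisher}, applied to the pair $(U_tPU_t^*,Q)$, we have $0\leq D_t(r)\nearrow\varphi^*(U_tPU_t^*:Q)$ for every $t\geq0$. Lemma \ref{L-orb}, Corollary \ref{C-r} and the monotone convergence theorem now give
$$
-2\chi_\mathrm{orb}(P,Q)=\lim_{r\nearrow1}E(r)=\lim_{r\nearrow1}\int_0^\infty D_t(r)\,dt=\int_0^\infty\varphi^*(U_tPU_t^*:Q)\,dt .
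$$
The right-hand side is $2\,i^*(\mathcal{A}\,;\mathcal{B})$ by \eqref{E-istar}.
\end{proof}

\begin{remarks}{\rm
(1) Some regularity comes out of the proof as a by-product. By Lemma \ref{L-Fisher} and \eqref{E-D}, $\varphi^*(P:Q)$ is finite exactly when $\nu$ has a density $\rho\in L^3(\lambda)$, and it then equals $\frac13(\int\rho^3\,d\lambda-1)$.

(2) The proof depends on the hypothesis $\tau(P)=\tau(Q)=1/2$. For other traces \eqref{E-odd} fails and \eqref{E-ode} acquires a source term \cite[Proposition 2.1]{H1}, so the dissipation no longer has the form \eqref{E-D}. We make no claim about that case, for which we refer to \cite{H2}.
}
\end{remarks}

\end{document}
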